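\documentclass[12pt]{amsart}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ther}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\i{\mathbf{i}}
\def\cp{\mathbf{CP}}
\def\HH{\mathcal{H}}
\def\vol{\mathrm{vol}}
\def\spinc{$\mathrm{Spin}^c$}
\def\sw{Seiberg-Witten}
\def\veps{\varepsilon}

\begin{document}

\title[Bounds on genus from the Borsuk-Ulam theorem]{Bounds on genus from scalar curvature and the Borsuk-Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strle's adjunction inequality for a surface of positive self-intersection in a closed
four-manifold with $b_2^+=1$. The same argument proves his inequality for $n$ disjoint surfaces when $b_2^+=n$.
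The Borsuk-Ulam theorem, applied to one cubic equation for a spinor, shows that every Riemannian metric satisfies
a scalar curvature inequality of LeBrun. Evaluating it on explicit metrics that are K\"ahler near the surfaces
gives the genus bound. No moduli spaces, transversality, \sw\ invariants, wall crossing or blow-ups are used.
\end{abstract}

\maketitle

\section*{Introduction}
Lower bounds for the genus of an embedded surface usually come from the non-vanishing of a \sw\ invariant, and
so depend on some geometric structure on the ambient four-manifold. In Kronheimer-Mrowka's proof of the Thom
conjecture \cite{km} this structure is a metric of positive scalar curvature. Strle \cite{strle} discovered
that for $b_2^+=1$ the intersection form alone forces such a bound.
\begin{ther}[Strle]\label{one}
Suppose that the smooth closed oriented four-manifold $X$ has $b_2^+(X)=1$ and that $c\in H^2(X)$ is
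characteristic, with $c^2>\sigma(X)$. Then every smoothly embedded surface $\Sigma\subset X$ with
$[\Sigma]^2>0$ satisfies
$$\chi(\Sigma)+[\Sigma]^2\le|\langle c,[\Sigma]\rangle|.$$
\end{ther}
He also found a version for larger $b_2^+$, which applies even when all the \sw\ invariants vanish.
\begin{ther}[Strle]\label{many}
Suppose instead that $b_2^+(X)=n>1$, and let $c$ be as above. Among any $n$ pairwise disjoint smoothly embedded
surfaces $\Sigma_i\subset X$ with $[\Sigma_i]^2>0$ and $\langle c,[\Sigma_i]\rangle\ge0$ there is one for which
$$\chi(\Sigma_i)+[\Sigma_i]^2\le\langle c,[\Sigma_i]\rangle.$$
\end{ther}
Both results are stated in \cite{strle} for $b_1(X)=0$. It is known that this hypothesis can be removed by
surgery (see \cite{konno}); it plays no role below.

Strle's proof studies a moduli space on the complement of the surfaces, using the classification of solutions
on circle bundles and their eta invariants. Two simpler proofs have appeared since. Dai-Ho-Li \cite{dhl} obtain
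Theorem \ref{one} from the wall crossing formula, the blow-up formula and the Kronheimer-Mrowka bound for
surfaces of square zero. Konno \cite{konno} treats all values of $b_2^+$, with a weaker conclusion for spheres,
by blowing up and studying wall crossing over an $n$-parameter family of stretched metrics. Both proofs rest on
the theory of the \sw\ moduli space of a closed manifold: its compactness, its generic smoothness and its
structure near a reducible solution.

The proof given here needs none of that theory. It retains a form of the \sw\ equations, but the only facts
about them that we use are proved from scratch, in Sections \ref{large} and \ref{scalar}. The analytic results
we quote are all linear: the index theorem, the Weitzenb\"ock formula, and standard elliptic theory on a closed
manifold. One argument covers both theorems, and it makes no exception for spheres or primitive classes.

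There are two steps. First, if $c^2>\sigma(X)$, then for every metric on $X$ some non-zero self-dual harmonic
form $h$ satisfies
\begin{equation}\label{lebrun}
\frac{1}{4\sqrt2\,\pi}\int_X s\,|h|\,\vol\le c\cdot[h],
\end{equation}
where $s$ is the scalar curvature. Second, a surface of positive self-intersection has a K\"ahler neighborhood
that can be inflated while the geometry of the rest of $X$ stays bounded. Up to scale, $h$ is then close to the
K\"ahler form, and the two sides of (\ref{lebrun}) turn into the two sides of the adjunction inequality.

The ingredients have the following sources. Inequality (\ref{lebrun}) is due to LeBrun \cite{lebrun}, who proved
it for \spinc\ structures with a non-zero \sw\ invariant by perturbing the equations with a large harmonic form
(see also Furuta-Matsuo \cite{fm}). Our estimates are variants of his and of the pointwise estimate in
\cite{km}. Applying theorems of Borsuk-Ulam type to the \sw\ map is an idea of Furuta \cite{furuta}, which
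Bauer-Furuta \cite{bf} used to reprove Donaldson's theorem. Nguyen-Thakar \cite{nt} use it, as we do, to
produce non-compact sets of solutions for every metric, in their case for the multi-spinor equations. Our
K\"ahler metrics are instances of Calabi's ansatz \cite{calabi}, and they are used in a way that resembles
symplectic inflation \cite{lm}. What this paper contributes is the direct derivation of (\ref{lebrun}) from
positivity of the Dirac index, and the observation that (\ref{lebrun}) implies Strle's theorems.

Part I contains the analysis: the proof of (\ref{lebrun}) (Proposition \ref{inequality}) and the construction
of the metrics (Proposition \ref{metrics}). Part II puts the two together, first for $\cp^2$ as an illustration
and then in general. Theorem \ref{main} contains Theorems \ref{one} and \ref{many}, and Corollary \ref{divisible}
recovers the form in which the main theorem of \cite{strle} is stated.

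\vskip5mm
\centerline{\large\sc Part I: Scalar curvature and harmonic forms}
\section{The setup}\label{setup}
The four-manifold $X$ and all the surfaces in it are smooth, closed, connected and oriented. Fix a metric on $X$.
The norm of a real form is given by $\eta\wedge*\eta=|\eta|^2\vol$, and $\|\cdot\|$ is the $L^2$ norm. We write
$\HH^+$ for the space of self-dual harmonic two-forms, which has dimension $b_2^+(X)$, and $\Pi$ for the
orthogonal projection onto it. If $G$ is the Green operator of the Hodge Laplacian, then $T=2d^*G$ satisfies
\begin{equation}\label{T}
d^+T\eta=\eta-\Pi\eta\qquad\text{for self-dual }\eta,
\end{equation}
and $T\colon L^p_r\to L^p_{r+1}$ is bounded for $1<p<\infty$ and $r\ge0$.

\begin{lemma}\label{hodge}
A closed two-form $\tau$ satisfies $\|\tau-\Pi\tau\|\le\sqrt2\,\|\tau^-\|$. If $[\tau]^2>0$, then $\Pi\tau\ne0$.
\end{lemma}
\begin{proof}
The form $\eta=\tau-\Pi\tau$ is cohomologous to an anti-self-dual harmonic form, so
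$\|\eta^+\|^2-\|\eta^-\|^2=[\eta]^2\le0$. Since $\eta^-=\tau^-$, both claims follow.
\end{proof}

Let $c$ be a characteristic vector and $\gamma$ a closed two-form representing it. Modulo torsion, $c$ is the
Chern class of the determinant line of a \spinc\ structure, whose bundles of spinors we denote by $W^\pm$. A
unitary connection $A$ in the determinant line has a Chern form $\gamma_A=\frac{\i}{2\pi}F_A$ and a Dirac
operator $D_A\colon\Gamma(W^+)\to\Gamma(W^-)$. For a real one-form $a$,
\begin{equation}\label{change}
\gamma_{A+2\pi\i a}=\gamma_A-da,\qquad D_{A+2\pi\i a}\Psi=D_A\Psi+\pi\i\,a\cdot\Psi.
\end{equation}
In particular, we can fix a connection $B$ with $\gamma_B=\gamma$. The index theorem and the Weitzenb\"ock
formula (see \cite{morgan}) state that $D_A$ has complex index $(c^2-\sigma(X))/8$ and that
$$D_A^*D_A\Psi=\nabla_A^*\nabla_A\Psi+\frac s4\Psi-\pi\i\,\gamma_A^+\cdot\Psi.$$

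For $\Psi\in W^+$ define the real self-dual form $q(\Psi)$ by requiring
$\langle\eta,q(\Psi)\rangle=\langle\i\eta\cdot\Psi,\Psi\rangle$ for all real self-dual $\eta$. Multiplication by
$\i\eta$ has eigenvalues $\pm\sqrt2\,|\eta|$ on $W^+$, and every traceless hermitian endomorphism arises in this
way. Hence $|q(\Psi)|=\sqrt2\,|\Psi|^2$. Put
$$\kappa=\frac{s}{4\sqrt2\,\pi}.$$
Pair the Weitzenb\"ock formula with $\Psi$ and use
$\mathrm{Re}\langle\nabla_A^*\nabla_A\Psi,\Psi\rangle=\frac12\Delta|\Psi|^2+|\nabla_A\Psi|^2$, where
$\Delta=d^*d$. This shows that $D_A\Psi=0$ implies the pointwise inequality
\begin{equation}\label{weitz}
\frac1{2\pi}\Delta|\Psi|^2+\kappa\,|q(\Psi)|-\langle\gamma_A^+,q(\Psi)\rangle\le0.
\end{equation}

Finally, for any two-form $\eta$ let
$$E(\eta)=\int_X\kappa\,|\eta|\,\vol-\int_X\gamma\wedge\eta,$$
so that (\ref{lebrun}) reads $E(h)\le0$. We have $E(x\eta)=xE(\eta)$ for $x>0$, and by the Cauchy-Schwarz
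inequality
\begin{equation}\label{lip}
|E(\eta)-E(\eta')|\le M\,\|\eta-\eta'\|,\qquad\text{where } M=\|\kappa\|+\|\gamma\|.
\end{equation}

\section{Solutions of prescribed size}\label{large}
We need the classical extension of the Borsuk-Ulam theorem to compact perturbations of the identity
(cf.~\cite{deimling}). Here is its reduction to finite dimensions.
\begin{lemma}\label{borsuk}
Let $S$ be a sphere about the origin in a real Banach space $V$, and let $K\colon S\to V$ be a continuous odd map
with relatively compact image. If $F(x)=x+K(x)$ takes values in a proper closed subspace of $V$, then $F$ has a zero.
\end{lemma}
\begin{proof}
Enlarge the subspace to a closed hyperplane $V_0$ and let $\varpi\colon V\to V_0$ be the projection along a
vector $e\notin V_0$. A finite $\veps$-net in $K(S)$ and a partition of unity give a continuous map $K_\veps$,
uniformly within $\veps$ of $K$, with values in a finite dimensional subspace $U$ containing $e$. Replacing
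$K_\veps$ by its odd part preserves these properties. Then $x\mapsto\varpi(x+K_\veps(x))$ is an odd map from the
sphere $S\cap U$ to the hyperplane $V_0\cap U$ of $U$, so by the Borsuk-Ulam theorem it has a zero $x_\veps$. Thus
$F(x_\veps)=\varpi(K(x_\veps)-K_\veps(x_\veps))\to0$ as $\veps\to0$. Along a subsequence $K(x_\veps)$ converges.
Then $x_\veps$ converges as well, and its limit is a zero of $F$.
\end{proof}

The equations below are the \sw\ equations with a perturbation whose harmonic part is left free. The second one
can be solved for $A$, which leaves a single equation for $\Psi$.
\begin{proposition}\label{solutions}
If $c^2>\sigma(X)$, then for every $R>0$ there is a smooth pair $(A,\Psi)$ with $\max|\Psi|=R$ and
$$D_A\Psi=0,\qquad\gamma_A^+=\gamma^+-q(\Psi)+\Pi q(\Psi).$$
\end{proposition}
\begin{proof}
Take $A=B+2\pi\i\,Tq(\Psi)$. By (\ref{T}) and (\ref{change}) the second equation holds, and the first becomes
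$$D_B\Psi+C(\Psi)=0,\qquad\text{where } C(\Psi)=\pi\i\,(Tq(\Psi))\cdot\Psi.$$
Fix $p>4$. The cubic map $C\colon C^0(W^+)\to L^p(W^-)$ is continuous, odd, and bounded on bounded sets.

As $D_B$ has positive index, there is a linear map $\ker D_B^*\to\ker D_B$ that is injective but not onto. Let
$Q$ be its direct sum with the inverse of $D_B\colon(\ker D_B)^\perp\to(\ker D_B^*)^\perp$. Then
$Q\colon L^p_r(W^-)\to L^p_{r+1}(W^+)$ is bounded and injective, and its image is $L^2$-orthogonal to some
non-zero $\Psi_0\in\ker D_B$. Moreover $QD_B=1-P$, where $P$ is the orthogonal projection onto $\ker D_B$. Consider
$$F(\Psi)=\Psi-P\Psi+QC(\Psi)$$
on the sphere of radius $R$ in $C^0(W^+)$. The values of $F$ are orthogonal to $\Psi_0$, the operator $P$ has
finite rank, and $L^p_1$ embeds compactly in $C^0$. So Lemma \ref{borsuk} provides a zero $\Psi$.

Now $\Psi=P\Psi-QC(\Psi)$ lies in $L^p_1$. Since $L^p_r$ is closed under products for $r\ge1$, the same identity
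shows that $\Psi\in L^p_r$ implies $\Psi\in L^p_{r+1}$. Hence $\Psi$ is smooth. Finally,
$Q(D_B\Psi+C(\Psi))=F(\Psi)=0$, and $Q$ is injective.
\end{proof}

\section{The scalar curvature inequality}\label{scalar}
We now let the size of the solution tend to infinity and keep track only of the harmonic part of $q(\Psi)$.
\begin{proposition}\label{inequality}
If $c^2>\sigma(X)$, then for every metric on $X$ there is a non-zero $h\in\HH^+$ with $E(h)\le0$.
\end{proposition}
\begin{proof}
Take $(A,\Psi)$ from Proposition \ref{solutions} and write $q=q(\Psi)$ and $h_R=\Pi q$. Inequality
(\ref{weitz}) becomes
\begin{equation}\label{pointwise}
\frac1{2\pi}\Delta|\Psi|^2+\kappa\,|q|-\langle\gamma,q\rangle+\langle q-h_R,q\rangle\le0.
\end{equation}
At a maximum of $|\Psi|$ the first term is non-negative, so at that point
$$\sqrt2\,R^2=|q|\le|\kappa|+|\gamma|+|h_R|.$$
All norms on $\HH^+$ are equivalent, hence $\|h_R\|\to\infty$ as $R\to\infty$.

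Next integrate (\ref{pointwise}). Since $q-h_R$ is orthogonal to $h_R$, we get $E(q)\le-\|q-h_R\|^2$. Then
(\ref{lip}) gives
$$E(h_R)\le M\,\|q-h_R\|-\|q-h_R\|^2\le M^2/4.$$
Dividing by $\|h_R\|$ and letting $R\to\infty$, we see that the minimum of $E$ over the unit sphere of $\HH^+$ is
not positive.
\end{proof}

\section{Metrics over a tubular neighborhood}\label{tube}
In this section the metric varies with an integer $k\ge1$. Norms, self-duality, $\kappa$ and $M$ refer to the
$k$-th metric, and the constants implied by $O(\cdot)$ are independent of $k$.
\begin{proposition}\label{metrics}
Let $\Sigma_1,\ldots,\Sigma_n\subset X$ be disjoint surfaces of positive self-intersection. There are a form
$\gamma$ representing $c$, metrics $g_k$ on $X$, and for each $k$ closed two-forms $\tau_{k,1},\ldots,\tau_{k,n}$
with disjoint supports, such that
\begin{itemize}
\item[(a)] $\tau_{k,i}$ is Poincar\'e dual to $2^k[\Sigma_i]$;
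\item[(b)] $\|\tau_{k,i}^-\|=O(1)$;
\item[(c)] $\int_X\kappa\,|\tau_{k,i}|\,\vol=2^k\big(\chi(\Sigma_i)+[\Sigma_i]^2\big)+O(1)$;
\item[(d)] $M=O(\sqrt k)$.
\end{itemize}
\end{proposition}
\begin{proof}
Identify disjoint open tubular neighborhoods of the surfaces with their oriented normal bundles
$p\colon L_i\to\Sigma_i$, regarded as hermitian line bundles. Since $L_i$ has positive degree, it has a unitary
connection whose Chern form $\nu$ is a positive area form. Together with a complex structure on $\Sigma_i$, this
connection makes $L_i$ a holomorphic line bundle. Let $t$ be the squared norm on $L=\bigcup L_i$. Off the zero
section consider the angular form $\theta=\frac{\i}{4\pi}(\bar\partial-\partial)\log t$. It has integral $1$ over
the circles about the origin in each fiber, and $d\theta=-p^*\nu$. Define
\begin{equation}\label{omega}
\omega_k=-d\Big(\frac{\theta}{t+2^{-k}}\Big)=\frac{dt\wedge\theta}{(t+2^{-k})^2}+\frac{p^*\nu}{t+2^{-k}}.
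\end{equation}
In a holomorphic trivialization with fiber coordinate $w$ we have $t=e^{-\varphi}|w|^2$, with $\varphi$ a
function on the base, and
$$dt\wedge\theta=\frac{\i}{2\pi}e^{-\varphi}\,\zeta\wedge\bar\zeta,\qquad\zeta=dw-w\,\partial\varphi.$$
So $\omega_k$ extends over the zero section as a K\"ahler form on $L$. Using a partition of unity independent of
$k$, patch its metric to a fixed metric on $X$, leaving it unchanged on $\{t\le3\}$. This is $g_k$. Choose a
smooth function $\beta(t)$ equal to $1$ for $t\le1$ and to $0$ for $t\ge2$, and set
$$\tau_{k,i}=-d\Big(\frac{\beta(t)\,\theta}{t+2^{-k}}\Big)\quad\text{on }L_i.$$
This form equals $\omega_k$ where $t\le1$, and we extend it by zero to $X$.

Off the zero section, (\ref{omega}) remains a K\"ahler form when $2^{-k}$ is replaced by $0$. Hence on the
compact set $Z=X-\{t<1/2\}$ the $g_k$ converge smoothly to a metric and the $\tau_{k,i}$ converge smoothly to a
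form. In particular, $Z$ contributes $O(1)$ to each of the integrals in (b)--(d).

(a) The integral of $\tau_{k,i}$ over a fiber is the value of $\beta(t)/(t+2^{-k})$ at $t=0$, namely $2^k$. So
$\tau_{k,i}$ is $2^k$ times a Thom form (see \cite[\S6]{bt}), and for every closed two-form $\alpha$ on $L_i$
\begin{equation}\label{thom}
\int_{L_i}\alpha\wedge\tau_{k,i}=2^k\int_{\Sigma_i}\alpha.
\end{equation}

(b) A K\"ahler form is self-dual, so $\tau_{k,i}^-$ is supported in $Z$.

(c) Let $\rho_k$ be the Ricci form of $\omega_k$ divided by $2\pi$. It represents $c_1(TL_i)$, whose value on
$\Sigma_i$ is $\chi(\Sigma_i)+[\Sigma_i]^2$. As on any K\"ahler surface (see \cite[Chapter 2]{besse}),
$|\omega_k|=\sqrt2$ and
$$\rho_k\wedge\omega_k=\frac{s}{4\pi}\,\vol=\kappa\,|\omega_k|\,\vol.$$
Thus the forms $\kappa\,|\tau_{k,i}|\,\vol$ and $\rho_k\wedge\tau_{k,i}$ agree outside $\{1\le t\le2\}\subset Z$,
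where both are uniformly bounded. Now apply (\ref{thom}) to $\alpha=\rho_k$.

(d) After subtracting an exact form we may assume that on $N=\{t\le1\}$ the form $\gamma$ is pulled back from the
surfaces. Let
$$I_k=\int_N(\kappa^2+|\gamma|^2)\,\vol,$$
computed with $g_k$. In dimension four the integrand is unchanged when the metric is multiplied by a constant.
The holomorphic map $v\mapsto\sqrt2\,v$ takes $\{t\le1/2\}$ onto $N$, preserves $\gamma$ and $\theta$, and so
pulls $\omega_{k-1}$ back to $\omega_k/2$. Therefore the part of $I_k$ coming from $\{t\le1/2\}$ equals $I_{k-1}$.
The rest of $N$ lies in $Z$, so $I_k=I_{k-1}+O(1)$. It follows that $\|\kappa\|^2+\|\gamma\|^2=I_k+O(1)=O(k)$.
\end{proof}

\vskip5mm
\centerline{\large\sc Part II: Adjunction inequalities}
\section{An example: the Thom conjecture}
The way the two propositions fit together is easiest to see for a surface $\Sigma$ of degree $d\ge1$ in $\cp^2$.
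Let $c$ be three times the generator, so that $c^2=9>1$, and write $\tau=\tau_{k,1}$. Here $\HH^+$ is spanned by
$\Pi\tau$, so Proposition \ref{inequality} says that $E(\pm\Pi\tau)\le0$ for one of the signs. By Lemma
\ref{hodge}, (\ref{lip}) and Proposition \ref{metrics}, replacing $\Pi\tau$ by $\tau$ changes $E$ by $O(\sqrt k)$.
For either sign we get
$$2^k\big(\chi(\Sigma)+d^2-3d\big)\le O(\sqrt k).$$
Hence $\chi(\Sigma)+d^2\le3d$, that is, $\Sigma$ has genus at least $(d-1)(d-2)/2$. This is the theorem of
Kronheimer-Mrowka \cite{km}.

\section{The main theorem}
In general the choice of a sign is replaced by the choice of a linear combination of the forms $\tau_{k,i}$. The
following statement is Theorem \ref{one} for $n=1$ and gives Theorem \ref{many} for $n>1$.
\begin{theorem}\label{main}
Suppose that $b_2^+(X)=n\ge1$ and that $\Sigma_1,\ldots,\Sigma_n\subset X$ are disjoint surfaces of positive
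self-intersection. If $c$ is characteristic and $c^2>\sigma(X)$, then for some $i$
$$\chi(\Sigma_i)+[\Sigma_i]^2\le|\langle c,[\Sigma_i]\rangle|.$$
\end{theorem}
\begin{proof}
Use the metric $g_k$ and the forms of Proposition \ref{metrics}. By (a), a non-trivial combination
$\tau=\sum x_i\tau_{k,i}$ has $[\tau]^2=4^k\sum x_i^2[\Sigma_i]^2>0$, so $\Pi\tau\ne0$ by Lemma \ref{hodge}. As
$\HH^+$ has dimension $n$, all its elements are projections of such combinations. Proposition \ref{inequality}
therefore gives coefficients $x_i$, depending on $k$, for which $E(\Pi\tau)\le0$. After multiplying by a positive
constant we may assume that $\sum|x_i|=1$. By (\ref{lip}), Lemma \ref{hodge}, (b) and (d),
$$E(\tau)\le M\,\|\tau-\Pi\tau\|\le\sqrt2\,M\,\|\tau^-\|=O(\sqrt k).$$
On the other hand, the $\tau_{k,i}$ have disjoint supports, so (a) and (c) give
$$E(\tau)=2^k\sum_{i=1}^n\Big(|x_i|\big(\chi(\Sigma_i)+[\Sigma_i]^2\big)-x_i\langle c,[\Sigma_i]\rangle\Big)+O(1).$$
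If the claimed inequality between integers failed for every $i$, the sum would be at least $\sum|x_i|=1$. We would
then have $2^k=O(\sqrt k)$, which is false.
\end{proof}

In \cite[Theorem 11.1]{strle} the bound is phrased for a multiple class $d\xi$, in terms of the largest
characteristic number $\ell$ that satisfies the hypothesis below. That version follows by a substitution.
\begin{corollary}\label{divisible}
Let $b_2^+(X)=1$, and let $\Sigma\subset X$ be a surface of genus $g$ in the class $d\xi$, where $d\ge1$ and
$\xi^2>0$. Suppose that for some $\ell\in\{0,\ldots,d\xi^2\}$ there is a \spinc\ structure whose determinant
line has Chern class $c_1$ with
$$\langle c_1,\xi\rangle=\ell+d\xi^2\qquad\text{and}\qquad c_1^2>\sigma(X)+4\ell d.$$
Then $g>\ell d/2$.
\end{corollary}
\begin{proof}
Let $\alpha$ be the Poincar\'e dual of $\xi$ and put $c=2d\alpha-c_1$. This class is characteristic, with
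$c^2=c_1^2-4\ell d>\sigma(X)$ and $\langle c,[\Sigma]\rangle=d^2\xi^2-\ell d\ge0$. Theorem \ref{main} gives
$2-2g\le-\ell d$.
\end{proof}

\begin{remark}
The hypothesis $c^2>\sigma(X)$ enters the proof of Theorem \ref{main} at one point: it makes the map $F$ in
Proposition \ref{solutions} miss a direction. Of the symmetries of the \sw\ equations, only $\Psi\mapsto-\Psi$ is
used.
\end{remark}

\end{document}
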